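\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\numberwithin{equation}{section}
\newcommand{\cM}{{\cal M}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.5in}
\begin{center}
{\Large\bf Varying Constants and the Entropy Cost\\[.5em]
of Fixed Black Hole Mass}
\end{center}
\vspace{.5in}
\begin{center}
{\large\bf Abstract}
\end{center}
\begin{center}
\begin{minipage}{5.25in}
{\small Carlip has argued that if a black hole keeps its mass while the
speed of light changes, mass quantization leaves too few admissible states
to account for the Bekenstein-Hawking entropy $S$. His selection rule rests
on exact coincidences between levels, and I show that a suitable spectrum
satisfies it with no loss of entropy. I then establish the loss by a
dynamical argument that holds for any spectrum. Suppose that evolution is
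unitary, and that the second derivative of the mass operator in Planck units
with respect to $\ln M_P$ is at most $\chi$ times the operator itself. Then
the states that keep their mass through a small change in $M_P$, of either
sign and at any speed, have entropy at most $(1-1/\chi)S$ to leading order.
The coefficient is optimal, and the bound on the second derivative cannot be
dropped. The argument extends to varying charge and to heat exchange. It
forces a black hole in equilibrium to follow a curve of constant entropy,
with an explicit error of second order in the variation.}
\end{minipage}
\end{center}
\end{titlepage}

\section{Introduction}

Physicists since Dirac \cite{Dirac} have asked whether the parameters of
their theories drift over cosmic time. The quasar spectra of Webb et al.\
\cite{Webb} suggested a fractional change of order $10^{-5}$ in the fine
structure constant $\alpha$, while more recent measurements find none at the
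level of a few parts per million \cite{Murphy}. The episode left behind a
question of principle: can black holes tell us which kinds of variation are
consistent?

Davies, Davis and Lineweaver \cite{Davies} thought that they could. In units
of Boltzmann's constant, a black hole of mass $M$ and charge $qe$ has entropy
\begin{equation}
S = \pi\left[\sqrt{r}+\sqrt{r-q^2\alpha}\right]^2 ,\qquad
r = M^2/M_P^2 ,
\label{a1}
\end{equation}
where $M_P=(\hbar c/G)^{1/2}$. At fixed $M$ this falls if $e$ grows and rises
if $c$ decreases, so the second law seemed to prefer a varying speed of light.
Carlip \cite{Carlip} isolated four premises behind the argument:
\begin{enumerate}
\item the entropy is still given, approximately, by (\ref{a1});
\item neither $\hbar$ nor $G$ changes;
\item the surroundings of the black hole can be ignored;
\item the variation leaves $M$ unaffected.
\end{enumerate}
He then turned them against varying $c$. If $r$ is quantized, a change in $c$
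at fixed $M$ must rescale one allowed value of $r$ into another. For an
integer spectrum this selection rule forbids most masses. Carlip suggested
that in general the surviving states would be too few to explain (\ref{a1}),
unless the spectrum were logarithmically spaced. No bound on their number was
derived, however, and the rule loses its force once the levels are broader
than their spacing.

Later work has mostly replaced premise 4 by adiabatic invariance of the
entropy \cite{Bekenstein}, or of a closely related quantity
\cite{Flambaum,FT,DK,Volovik}. Fairbairn and Tytgat \cite{FT} support this
with the first law for dilaton black holes \cite{GKK}, and use Jacobson's
classical horizon flux \cite{Jacobson} to discuss nonadiabatic changes of
neutral ones. Carlip and Vaidya \cite{CV} relax premise 3. MacGibbon
\cite{MacGibbon} holds the mass fixed apart from radiation and accretion, and
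objects that these irreversible processes spoil adiabaticity. None of these
papers bounds the departure from adiabatic behavior of a quantum system with
$e^S$ states. The textbook adiabatic theorem is of little help, since the
level spacings may be of order $e^{-S}$.

Here I obtain such a bound, and with it a quantitative form of the entropy
loss that Carlip anticipated. The positions of the levels play no role. In
their place I assume unitary evolution and a bound $\chi$ on how sharply the
mass operator depends on the varying constant. The main result,
eqn.~(\ref{main}), is that fixed mass costs a fraction $1/\chi$ of the
entropy, however small the variation. I next show that this fraction is
optimal, and that without the extra assumption there need be no loss at all.
Finally, I relax the four premises in turn.

\section{Varying constants and the number of black hole states}

Take first an uncharged black hole. Measure masses in a fixed unit such as
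the electron mass, so that only dimensionless ratios vary \cite{Duff}, and
write $M_P=e^{-x}$. A decrease in $c$ is then an increase in $x$. Eqn.\
(\ref{a1}) assigns entropy $s$ to the mass
\begin{equation}
\cM(s,x) = e^{-x}\sqrt{s/4\pi} .
\label{b1}
\end{equation}
I will call the graph of $\cM$ at fixed $s$ an isentrope. We will follow
black holes whose mean mass at the initial value $x_0$ is at most $M_0$. Let
$S\ge5$ be the entropy that (\ref{a1}) assigns to $M_0$ at $x_0$. For $x$ in
an open interval $J$ around $x_0$, I assume the following.
\begin{enumerate}
\item[(a)] {\it Counting.} The mass is a strictly positive operator
$\hat M(x)$. For $0<s\le2S$, it has at most $e^{s+\sigma}$ eigenstates below
$\cM(s,x)$, where $\sigma\ge0$ allows for corrections to (\ref{a1}).
\item[(b)] {\it Evolution.} States obey the Schr\"odinger equation with
Hamiltonian $\hat M(x(t))c^2$. The history $x(t)$ is piecewise smooth but
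otherwise arbitrary. A jump in $x$ is the limit of a rapid change, and leaves
the state vector as it was.
\item[(c)] {\it Stiffness.} There is a constant $\chi>1$ such that
\begin{equation}
\partial_x^2K\le\chi K ,\qquad K(x)=\hat M(x)/\cM(s,x) .
\label{b2}
\end{equation}
That is, in any fixed state of finite mean mass, the expectation value of $K$
is a $C^2$ function of $x$ obeying this inequality.
\end{enumerate}
Hypothesis (a) is the upper half of the statistical reading of premise 1. The
lower half is the existence of {\it equilibrium ensembles}, by which I mean
uniform mixtures of at least $e^{S-\sigma}$ orthogonal states with mean mass
$M_0$. Hypothesis (b) also covers a Hamiltonian with an extra term
$\dot xA(x)$, since an $x$-dependent change of basis removes such a term;
$\hat M$ is to be read in that basis.

Hypothesis (c) is the substantive addition. For the isentropes (\ref{b1}) it
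does not depend on $s$. On a bounded closed interval, it holds for some $\chi$
in any model with finitely many states and smooth dependence on $x$. It holds
with a value independent of the size of the system whenever the varying
constant multiplies positive terms in the energy,
\begin{equation}
\hat M(x)=\sum_a e^{n_ax}\hat M_a ,\qquad \hat M_a\ge0 ,
\label{b3}
\end{equation}
for then any $\chi\ge\max_a(n_a+1)^2$ will do. The dependence of a pure
lattice gauge Hamiltonian on its coupling is a familiar example of this
form \cite{KS}.

Now let $\rho$ start as a uniform mixture of $D$ orthogonal states, and
choose $s\in(0,2S]$ with
\begin{equation}
s\le\ln D-\sigma-\ln S .
\label{b4}
\end{equation}
Unitary evolution keeps the eigenvalues of $\rho$ at or below $1/D$. By (a),
the projector onto $K(x)<1$ has rank at most $e^{s+\sigma}$, so its
probability in the state $\rho$ never exceeds $1/S$. Since $K$ is strictly
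positive,
\begin{equation}
f(x)\equiv\Tr\rho K(x) > P\equiv 1-1/S .
\label{b5}
\end{equation}
We may therefore define $\theta>0$ by
\begin{equation}
f=P\cosh\theta .
\label{b6}
\end{equation}

The essential point is that at any instant, (\ref{b5}) holds for {\it every\/}
$x\in J$, and not only for the value that nature has chosen. A state that
would gain too much mass if $x$ moved one way would lose too much if it moved
the other way, and there are not enough lighter states to receive it.

To make this precise, hold $\rho$ fixed and set $h=f''-\chi f\le0$. Variation
of constants gives
\begin{equation}
f(x+y)=f(x)\cosh(\sqrt\chi\,y)+f'(x)\frac{\sinh(\sqrt\chi\,y)}{\sqrt\chi}
+\int_0^y h(x+z)\,\frac{\sinh(\sqrt\chi\,(y-z))}{\sqrt\chi}\,dz ,
\label{b7}
\end{equation}
and the integral is nonpositive for either sign of $y$. Choose
$|y|=\theta(x)/\sqrt\chi$, with sign opposite to that of
$f'=P\theta'\sinh\theta$. Applying (\ref{b5}) at $x+y$, we find
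\[
P< P\cosh^2\theta-\frac{P|\theta'|}{\sqrt\chi}\sinh^2\theta ,
\]
and hence
\begin{equation}
|\partial_x\theta|\le\sqrt\chi .
\label{b8}
\end{equation}

Next let the state evolve. Because $K$ commutes with the Hamiltonian,
Ehrenfest's theorem gives $df/dt=\dot x\,\partial_xf$, and so
$|d\theta/dt|\le\sqrt\chi\,|\dot x|$. Across a jump, we integrate (\ref{b8})
at fixed $\rho$. For any history, then,
\begin{equation}
|\theta-\theta_0|\le\sqrt\chi\,L ,\qquad L=\int|dx| ,
\label{b9}
\end{equation}
where $\theta_0$ is the initial value. As long as (\ref{b9}) holds, every
point $x+y$ used above satisfies
\begin{equation}
|x+y-x_0|\le\theta_0/\sqrt\chi+2L ,
\label{b10}
\end{equation}
so it is enough that $J$ contain this range.

Write $M=\Tr\rho\hat M$ for the mean mass, so that $M/\cM=P\cosh\theta$. The
function $\ln\cosh\theta$ has slope $\tanh\theta$ and second derivative
between $0$ and $1$. Eqn.\ (\ref{b9}) therefore implies
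\begin{equation}
\left|\Delta\ln\frac{M}{\cM}\right|
\le\sqrt\chi\,L\tanh\theta_0+\frac{\chi L^2}{2} .
\label{b11}
\end{equation}
Moreover, (\ref{b1}) gives $P\cosh\theta_0\le\sqrt{S/s}$, that is,
\begin{equation}
\tanh^2\theta_0\le1-P^2s/S .
\label{b12}
\end{equation}
A first-order departure from the isentrope thus has to be paid for with a
shortfall in entropy. The price is as follows.

\medskip
\noindent{\it Let $x$ move monotonically through a distance $\delta$, in
either direction. Suppose that a uniform mixture of $D$ orthogonal states has
$|\Delta\ln(M/\cM)|\ge\gamma\delta$, with $\chi\delta/2<\gamma\le1$. Then}
\begin{equation}
\ln D\le(1-\eta^2)S+\sigma+\ln S+3 ,\qquad
\eta=\frac{\gamma-\chi\delta/2}{\sqrt\chi} ,
\label{main}
\end{equation}
{\it provided that $J$ contains the range
$|x-x_0|\le\chi^{-1/2}\tanh^{-1}\eta+2\delta$.}
\medskip

For if (\ref{main}) failed, we could choose $s\le2S$ obeying (\ref{b4}) with
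$s>(1-\eta^2)S+3$. For $S\ge5$ we have $P^{-2}\le1+3/S$, so
$P^2s/S>1-\eta^2$, and (\ref{b12}) would give $\tanh\theta_0<\eta$. The range
(\ref{b10}) would then lie in $J$, and the right-hand side of (\ref{b11})
would be smaller than $\gamma\delta$, contrary to assumption.

Fixed mass is the case $\gamma=1$. Any family of orthogonal states that each
keep their mean mass yields a mixture that does so too, and (\ref{main})
bounds the size of the family. We may take $\delta$ to be a single jump. If
$x$ varies continuously, we may take it as small as we like. In the limit,
{\it the states that obey premise 4 have entropy at most $(1-1/\chi)S$}, up to
the corrections displayed in (\ref{main}). The loss is a fixed fraction of the
area term, and does not shrink with $\delta$.

In particular, suppose an equilibrium ensemble keeps its mass. Then
$\eta^2S\le2\sigma+\ln S+3$. Since $\eta^2\ge1/(4\chi)$ whenever
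$\chi\delta\le1$, this requires
\begin{equation}
\chi\ge\min\left\{\frac1\delta ,\ \frac{S}{4(2\sigma+\ln S+3)}\right\} .
\label{b13}
\end{equation}
A single jump of size $10^{-5}$ needs $\chi\gtrsim10^5$. The jumps of size
$10^{-42}$ that Carlip associates with an electromagnetic time scale need
$\chi\gtrsim10^{42}$. For continuous variation, a Solar-mass black hole
($S\sim10^{77}$) with $\sigma\sim10^3$ needs $\chi\gtrsim10^{73}$. If $\chi$
stays bounded and $\sigma/S\to0$ as the mass grows, premises 1 and 4 are
incompatible for all large black holes and all $\delta\le1/\chi$.

Several ingredients of this derivation have a history. The floor (\ref{b5})
is a passivity argument \cite{PW}; Kaneko, Iyoda and Sagawa \cite{KIS} use
state counting in a similar way to bound the number of eigenstates from which
work can be extracted. By itself, such counting constrains only an
{\it increase\/} in $M_P$, and yields a fractional loss of only about
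$2\delta$. The step to (\ref{b8}) is a hyperbolic version of Glaeser's
inequality for nonnegative functions \cite{Glaeser}. For a single oscillator,
(\ref{b9}) is a bound on Bogoliubov coefficients of the type found by Visser
\cite{Visser}. Eqn.\ (\ref{main}) resembles the large deviation bounds of weak
eigenstate thermalization \cite{Mori}, but needs no lattice structure. Other
bounds on nonadiabatic work at arbitrary speed are known \cite{Yamauchi}, in
terms of the entropy production and Fisher information along the trajectory.
I have not found (\ref{b9}) for general Hamiltonians, or (\ref{main}), in the
literature.

\section{Possible escapes}

One might first try a different spectrum. This does evade the selection rule,
and more cheaply than Ref.~\cite{Carlip} indicates. The argument given there
shows that a spectrum closed under $r\to\lambda r$ contains a geometric
progression through each level, but nothing limits it to one progression. Set
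$\lambda=e^{2\delta}$, and take states $|n,m,i\rangle$ with
\begin{equation}
r=n\lambda^m ,\qquad n\ge1 ,\quad m\ge0 ,\quad
1\le i\le g_n=\lceil e^{4\pi n}\rceil .
\label{c1}
\end{equation}
This spectrum is discrete, contains every positive integer, and is closed
under $r\to\lambda r$. Up to a given $r\ge1$, each value of $m$ contributes at
most $2e^{4\pi r}$ states, and at most $1+(\ln r)/2\delta$ values of $m$
occur. Hypothesis (a) therefore holds with $\sigma=\ln(2+\delta^{-1}\ln S)$,
which is about $100$ for a Solar mass and $\delta=10^{-42}$. The states with
$m=0$ already supply the Bekenstein-Hawking entropy, and every state passes
the selection rule for $x\to x+\delta$.

So arithmetic alone cannot establish a loss of entropy. The bound
(\ref{main}), on the other hand, never refers to the positions of the levels.
It applies to (\ref{c1}), and to any other spectrum obeying (a). Since it
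compares only mean masses, approximate coincidences between levels do not
weaken it.

One might next try a very stiff model. This works, and shows that (c) cannot
be omitted. In (\ref{c1}), pair $|n,m,i\rangle$ with $|n,m+1,i\rangle$ for
each even $m$. On each pair, with $\mu=\sqrt{n\lambda^m}$, let
\begin{equation}
\hat M(x)=e^{-x}R(x)\begin{pmatrix}\mu&0\\0&\mu e^{\delta}\end{pmatrix}R(x)^T ,
\label{c2}
\end{equation}
where $R(x)$ is a rotation through $\pi(x-x_0)/2\delta$. The jump
$x_0\to x_0+\delta$ interchanges the two eigenvectors. Every state with even
$m$ then has exactly the same mass before and after, and these states carry
the full entropy. The second derivative of $e^x\hat M$ is $-(\pi/\delta)^2$
times its traceless part, so the smallest admissible stiffness is
\begin{equation}
\chi=\frac{\pi^2(e^\delta-1)}{2\delta^2}\approx\frac{\pi^2}{2\delta} .
\label{c3}
\end{equation}
For $\gamma=1$, eqn.~(\ref{main}) gives a loss whenever $\chi\delta<2$. That
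threshold is thus correct to within a factor of about $\pi^2/4$. The escape is
expensive, though: the eigenstates must be completely rearranged by a change
in $M_P$ as small as a single jump.

Conversely, one might hope that (\ref{main}) understates the loss. It does
not. Let $\hat n$ have eigenvalues $n\ge1$ with multiplicities $g_n$, add $N$
oscillators with $[u_j,p_j]=i$, and set
\begin{equation}
\hat M(x)=e^{-x}\sqrt{\hat n}\otimes B(x) ,\qquad
B(x)=\frac1N\sum_{j=1}^N
\left(e^{\sqrt\chi\,x}p_j^2+e^{-\sqrt\chi\,x}u_j^2\right) .
\label{c4}
\end{equation}
Then (\ref{b2}) holds with equality. For every $x$, the eigenvalues of $B$ are
$1+2m/N$, where $m$ is the total occupation number. A state with
$M^2/M_P^2\le r$ must have $n\le r$ and $m\le N\sqrt r/2$, so there are at most
$2e^{4\pi r}[e(1+\sqrt r/2)]^N$ such states. With $N\approx\sqrt S$,
hypothesis (a) holds with $\sigma=O(\sqrt S\ln S)$.

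Now take all $g_n$ states of one level of $\hat n$, and put the oscillators in
the ground state of $B(x_0-\vartheta/\sqrt\chi)$. In this ensemble
$\langle B(x)\rangle=\cosh(\vartheta+\sqrt\chi\,(x-x_0))$. A jump
$x_0\to x_0+\delta$ preserves the mean mass precisely when
\begin{equation}
\tanh\vartheta=\frac{e^\delta-\cosh(\sqrt\chi\,\delta)}{\sinh(\sqrt\chi\,\delta)} ,
\label{c5}
\end{equation}
and the right-hand side tends to $1/\sqrt\chi$ as $\delta\to0$. The initial
mean mass has Bekenstein-Hawking entropy $S=4\pi n\cosh^2\vartheta$, so
\begin{equation}
\ln D\ge4\pi n=(1-\tanh^2\vartheta)S\ \longrightarrow\ (1-1/\chi)S .
\label{c6}
\end{equation}
The coefficient in (\ref{main}) is therefore optimal. The example does not
rely on a broad distribution of masses: the oscillators are independent, so
the relative spread is $O(N^{-1/2})$.

Two escapes lie outside the present analysis. First, $x$ is the value of the
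constant at the black hole. If that value is frozen, as in Barrow's
gravitational memory scenario \cite{Barrow}, there is nothing to constrain,
although Jacobson \cite{Jacobson} finds that in scalar-tensor gravity the
horizon value follows the cosmological one. Second, a sudden change of
coupling in a local field theory excites arbitrarily short wavelengths, so
$\chi$ can depend on the cutoff, or be infinite. The natural setting for (c)
is an effective mass operator from which such modes have been eliminated. I
have not computed $\chi$ in any complete theory of quantum gravity. Eqn.\
(\ref{b13}) says how large it would have to be to rescue premise 4.

\section{Relaxing the four premises}

Premise 1 is needed only in a weak form. Corrections to (\ref{a1}) enter
through $\sigma$, and any $\sigma\ll S/\chi$ leaves the conclusion intact. If
the entropy formula changes altogether, as it does for dilaton black holes,
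one simply uses the new isentropes in (a) and (c). The derivation of
(\ref{b11}) made no use of the form (\ref{b1}).

Premise 2 is not needed. For an uncharged black hole, $\hbar$, $c$ and $G$
enter only through $M_P$, so (\ref{main}) covers a variation of any of them.
For a charged one, work at fixed $q$ and take $x=\ln\alpha$. Solving
(\ref{a1}) for the mass gives
\begin{equation}
\cM(s,x)=\frac{M_P}{2}\,\frac{s+\pi q^2\alpha}{\sqrt{\pi s}} ,
\qquad s>\pi q^2\alpha .
\label{d1}
\end{equation}
Since $\cM/\sqrt s$ decreases with $s$, eqn.~(\ref{b12}) still holds for
$s\le S$. The slope $\nu=d\ln\cM/dx$ is
\begin{equation}
\nu=\frac{\pi q^2\alpha}{s+\pi q^2\alpha}\quad(\hbox{varying }e) ,\qquad
\nu=-\frac12\,\frac{s-\pi q^2\alpha}{s+\pi q^2\alpha}\quad(\hbox{varying }c) ,
\label{d2}
\end{equation}
and neither expression vanishes for a charged, nonextremal black hole. Fixed
mass then implies $|\Delta\ln(M/\cM)|\ge\gamma\delta$ for any lower bound
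$\gamma$ on $|\nu|$. The proof of (\ref{main}) goes through unchanged, provided
that the isentropes it uses, with $s$ just above $(1-\eta^2)S+3$, have
$s\le S$, stay nonextremal on $J$, and obey (a) and (c). The distinction drawn
in Ref.~\cite{Davies} disappears: fixed mass costs a finite fraction of the
entropy whether it is $e$ or $c$ that varies.

To remove premise 3, couple the black hole in an arbitrary way to an
environment of dimension $d$, initially uncorrelated with it. The eigenvalues
of the joint state stay at or below $1/D$, so those of $\rho$ stay at or below
$d/D$. The floor (\ref{b5}) survives if we lower the right-hand side of
(\ref{b4}) by $\ln d$.

The coupling also adds a heat term to $df/dt$. Let $w(t)$ be the time integral
of its positive part, that is, the total energy received in units of
$\cM c^2$, and define $\phi\ge\theta_0$ by $\cosh\phi=\cosh\theta_0+w/P$. From
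(\ref{b8}),
\begin{equation}
\frac{d}{dt}\left(\theta-\phi-\sqrt\chi\,L\right)
\le\frac{\dot w}{P}\left(\frac1{\sinh\theta}-\frac1{\sinh\phi}\right) .
\label{d3}
\end{equation}
The quantity in parentheses on the left starts at zero, and cannot grow while
it is positive. Thus $\theta\le\phi+\sqrt\chi\,L$, provided that $J$ contains
the range (\ref{b10}) with $\phi$ in place of $\theta_0$. The initial and final
values of $M/\cM$ both lie between $P$ and $P\cosh(\phi+\sqrt\chi\,L)$, so
\begin{equation}
\left|\Delta\ln\frac{M}{\cM}\right|\le\frac12\left(\phi+\sqrt\chi\,L\right)^2
\le\chi L^2+2(\cosh\phi-1) .
\label{d4}
\end{equation}
For an equilibrium ensemble, take $s=S-2\sigma-\ln S-\ln d$. Eqn.\ (\ref{b12})
gives
\begin{equation}
\tanh^2\theta_0\le\epsilon\equiv\frac{2\sigma+\ln S+\ln d+2}{S} .
\label{d5}
\end{equation}
If $\epsilon\le1/2$, then $\cosh\theta_0\le1+\epsilon$, and therefore
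\begin{equation}
\left|\Delta\ln\frac{M}{\cM}\right|\le\chi L^2+3w+2\epsilon .
\label{d6}
\end{equation}

This limits how much the irreversible processes of Ref.~\cite{MacGibbon} can
matter. When $\chi L\ll1$, the surroundings can hold the mass fixed only by
exchanging a fraction of the black hole's energy or entropy comparable to the
fractional change in $\cM$. As an order of magnitude, a Solar-mass black hole
absorbs about $2\times10^3\,$W from the microwave background. In one second
this gives $w\sim10^{-44}$, with a still smaller contribution to $\epsilon$,
while a drift of $10^{-5}$ per Hubble time gives $L\sim10^{-23}$. Fixed mass
would still require $\chi\gtrsim10^{23}$.

It is premise 4, then, that should go, and the same inequalities say what
replaces it. For an isolated black hole in equilibrium, (\ref{b11}) and
(\ref{d5}) with $d=1$ give
\begin{equation}
\left|\Delta\ln\frac{M}{\cM}\right|\le\sqrt{\chi\epsilon}\,L+\frac{\chi L^2}{2} ,
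\label{d7}
\end{equation}
with $\sqrt\epsilon\sim10^{-37}$ in our Solar-mass example. The mass follows
the isentrope (\ref{d1}). This is the law that Flambaum \cite{Flambaum}
obtained by assuming adiabatic invariance, now derived with an error bound and
with no condition on the rate of change. It is also the only option: for an
uncharged black hole, any other law $M\propto M_P^\beta$ is subject to
(\ref{main}) with $\gamma=\min\{1,|1-\beta|\}$.

The conclusion holds for individual measurements as well as for the mean. If
$p$ is the probability that $K\ge1+y$, the argument leading to (\ref{b5})
gives $f\ge P+py$. A measured mass therefore exceeds $(1+y)\cM$ with
probability at most $(\cosh\theta-1)/y$, and falls below $\cM$ with
probability at most $1/S$.

Relaxation tightens the bound further. Suppose that before each of $k$ equal
steps an uncharged black hole settles, at fixed mean mass, into a mixture of
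equilibrium ensembles, each obeying (\ref{d5}) with a common $\epsilon$. We
can then apply (\ref{d7}) to each component and each step. The mean of $M/M_P$
is linear in the state, so the bounds on its ratio multiply, and the last term
of (\ref{d7}) becomes $\chi L^2/2k$.

\section{Conclusions}

The first lesson is that mass quantization is not by itself an obstacle to
varying constants. A discrete spectrum can obey Carlip's selection rule and
still carry the whole Bekenstein-Hawking entropy. His expectation that fixed
mass conflicts with a statistical interpretation of that entropy is
nevertheless correct for every spectrum, once the dynamics is unitary and the
stiffness is not too large. For small steps, a fraction $1/\chi$ of the
entropy is lost, and no larger fraction can be claimed in general.

The second is that adiabatic invariance of black hole entropy need not be
postulated in this setting. It follows from state counting and (\ref{b2}), to
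second order in the variation, at any speed and for either sign. Arguments
that insert a time-dependent constant into (\ref{a1}) at fixed $M$ implicitly
assume a stiffness at least as large as (\ref{b13}).

These results are conditional on (a)--(c), and they treat the history of the
constant as given. Within those limits, they reduce the question to one
number. A model with a mass operator and a Bekenstein-Hawking count of states
can be tested by estimating $\chi$, with no need to find its spectrum or solve
its dynamics.

\end{document}
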